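\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mTh}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{keyLem}{Key-Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Ds}{D^{\mathrm{s}}}
\newcommand{\Dc}{D^{\mathrm{c}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

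\begin{center}
\textbf{\LARGE Grain Boundaries in the Singular\\[0.4ex]
Kobayashi--Warren--Carter System\\[0.9ex]
Neither Move nor Nucleate}\footnote{AMS Subject Classification: 35K67, 35B65, 35K51, 82C26.\\
Keywords: KWC system, singular diffusion, jump set, pinning of grain boundaries, propagation of regularity, dynamic boundary condition.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
\textbf{Abstract.}
The singular Kobayashi--Warren--Carter system couples an Allen--Cahn type equation for an orientation order $\eta$ to a weighted total variation flow for an orientation angle $\theta$. The jumps of $\theta$ represent sharp grain boundaries. We prove that the singular part of $D\theta(t)$ is a nonnegative multiple of the singular part of $D\theta(0)$, and we find the optimal pointwise bound for the multiplier. This holds for every bounded weak solution of finite energy, in every dimension, with unknown-dependent mobility, and under any boundary condition. Hence a sharp grain boundary never moves, never appears inside the domain, and never reverses its misorientation. We also prove that Sobolev regularity of $\theta$ propagates for all time. In particular, smooth data produce no interior discontinuity. Under the dynamic boundary condition, new jumps are therefore confined to the boundary of the domain, where they can occur.

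\section*{Introduction}

Fix a dimension $N\ge1$, constants $\kappa>0$ and $0<T<\infty$, and a bounded open set $\Omega\subset\R^N$. Write $\Gamma:=\partial\Omega$ and $Q:=(0,T)\times\Omega$. The subject of this paper is the following system.
\medskip

\noindent(KWC):
\begin{equation}\label{KWC}
\left\{\begin{aligned}
&\partial_t\eta-\kappa^2\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0&&\text{in }Q,\\
&\alpha_0(\eta)\partial_t\theta-\dv\Bigl(\alpha(\eta)\frac{D\theta}{|D\theta|}\Bigr)=0&&\text{in }Q.
\end{aligned}\right.
\end{equation}
It comes from the model of grain boundary motion of Kobayashi, Warren and Carter \cite{KWC}, and it is a gradient flow of the free-energy
\[
\frac{\kappa^2}{2}\int_\Omega|\nabla\eta|^2\,dx+\int_\Omega\hat g(\eta)\,dx+\int_\Omega\alpha(\eta)|D\theta|,\qquad \hat g'=g.
\]
The unknown $\eta$ measures the crystalline order, and $\theta$ is the angle of the lattice. The weight $\alpha$ and the mobility $\alpha_0$ are given positive functions. The angle is only a function of bounded variation, and its jump set is the network of sharp grain boundaries.

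Weak solutions have been constructed under the Neumann condition \cite{MS,MSW1}, under the Dirichlet condition \cite{MSW2}, and, by Nakayashiki and Shirakawa \cite{NS}, under a dynamic boundary condition. Regularity and uniqueness have been studied after adding a Laplacian or a pseudo-parabolic term to the second equation \cite{IKY,AMS,MiS}, but these terms exclude jumps. For \eqref{KWC} itself, structural information is available for one-dimensional and radial steady states \cite{MSW2}. To our knowledge, it was not known even for $N=1$ whether a grain boundary can move, or whether one can be generated from smooth data.

This question underlies several works. The stated interest of \cite{NS} is the conflict between the transmission condition on $\Gamma$, which asks for continuity, and the singular diffusion, which is expected to favor discontinuity. The formal singular limit in \cite{GKKOSU} postulates solutions whose jump points are fixed. In the modelling literature, grain boundaries are thought to owe their mobility to an additional term $|\nabla\theta|^2$ in the energy (cf.\ \cite{KWC,LW}).

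The closest rigorous results concern single equations. The unweighted total variation flow and its resolvent create no jumps \cite{CCN,CJN,CL}. For a weighted total variation this is false: new jumps can appear where the gradient of the weight jumps \cite{Jal,HPR}. In \eqref{KWC} the gradient of the weight $\alpha(\eta)$ jumps in response to the jumps of $\theta$. So a grain boundary might conceivably create, or carry along, the very singularity of the weight that sustains it. Our objective is to show that this never happens.

\begin{description}
\item[Main Theorem 1:] For every weak solution, the singular part of the gradient satisfies
\begin{equation}\label{intro}
\Ds\theta(t)=m\,\Ds\theta(0)\ \text{ in }\Omega,\qquad
0\le m(x)\le\exp\int_0^t\frac{\alpha'(\eta(s,x))^2}{\kappa^2\alpha_0(\eta(s,x))}\,ds .
\end{equation}
\item[Main Theorem 2:] Local Sobolev regularity of $\theta$ propagates. In particular, $\theta$ stays continuous in every open set where the initial data are locally Lipschitz.
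\end{description}
Unlike in the unweighted flow, jumps can grow, and the bound in \eqref{intro} is attained (Example \ref{ex1}). For the system of \cite{NS}, the theorems say where the conflict is decided. No jump is ever created in $\Omega$, whereas the transmission condition on $\Gamma$ can break at once (Example \ref{ex2}).

The proof has two main points. First, the evolution of $|\nabla\theta|$ contains the second derivative of $\eta$ normal to the level sets of $\theta$, which we do not control. We write it as the Laplacian minus a tangential part. The first equation bounds the Laplacian by $|D\theta|$, and the diffusion along level sets absorbs the tangential part. Second, this calculation cannot be made on a weak solution, and we do not assume that the solution is a limit of smooth ones. We make it instead on the minimizer in a Moreau--Yosida regularization. The rough coefficients then produce an error that monotonicity does not control, and we control it by a Riccati type inequality transversal to the level sets (Key-Lemma \ref{KL3}). Testing a gradient flow with the regularization of a second functional is classical \cite[Chapter IV]{Bre}; see also \cite{MMS}. Bernstein type calculations for uncoupled problems of linear growth are used in \cite{Por,LR}.

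Section 1 recalls some standard facts, and Section 2 states the results. Section 3 contains four Key-Lemmas. In Section 4 we derive from them an estimate for large gradients, and in Section 5 we prove the Main Theorems. The Appendix supplies an auxiliary elliptic lemma and the two examples.

\section{Preliminaries}

We write $|\cdot|_X$ for the norm of a Banach space $X$, and $[\,\cdot\,]^+$ for the positive part. The symbols $\mathcal L^N$ and $\mathcal H^{N-1}$ denote the Lebesgue and Hausdorff measures. For $u\in BV(U)$ we use the decomposition (cf.\ \cite{AFP})
\[
Du=\nabla u\,\mathcal L^N+\Ds u,\qquad \Ds u=(u^+-u^-)\nu_u\,\mathcal H^{N-1}\lfloor J_u+\Dc u .
\]
Here $J_u$ is the jump set. The Cantor part $\Dc u$ vanishes on sets that are $\sigma$-finite for $\mathcal H^{N-1}$. The precise representative is denoted by $[\,\cdot\,]^*$. For bounded Sobolev functions it commutes with continuous compositions $\mathcal H^{N-1}$-a.e., and hence $|Du|$-a.e.

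Let $u\in BV(U)\cap L^2(U)$, and let $z$ be a vector field with $|z|\le1$ and $\dv z\in L^2(U)$. As in \cite{Anz}, the identity $(z,Du)=|Du|$ means that
\begin{equation}\label{pair}
-\int_Uu\dv(\varphi z)\,dx=\int_U\varphi\,d|Du|\quad\text{for all }\varphi\in C^1_{\rm c}(U).
\end{equation}

For a constant vector $\bn\in\R^N$ with $|\bn|<1$, put $|y|_\bn:=|y|-\bn\cdot y$. We use the same notation for vector measures. The part of the gradient above a level $k\ge0$ is recorded by the positive measure
\begin{equation}\label{tail}
\cT^\bn_k(u):=\bigl[\,|\nabla u|_\bn-k\,\bigr]^+\mathcal L^N+|\Ds u|_\bn .
\end{equation}
The vector $\bn$ is needed only to identify the direction of $\Ds\theta(t)$, and it may be taken to be $0$ on a first reading.

\begin{fact}[{\cite[Example 3.97]{AFP}}]\label{F1}
If $u\in BV(U)\cap L^\infty(U)$ and $\varphi\in W^{1,1}(U)\cap L^\infty(U)$, then $\varphi u\in BV(U)$ and $D(\varphi u)=[\varphi]^*Du+u\nabla\varphi\,\mathcal L^N$.
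\end{fact}

\begin{fact}[{\cite[Theorem 2.34]{AFP}}]\label{F2}
If $U$ is bounded and open, then $u\in BV(U)\mapsto\cT_k^\bn(u)(U)$ is lower semi-continuous (l.s.c.) for the convergence in $L^1(U)$.
\end{fact}

\begin{fact}[{\cite[Lemme 3.3]{Bre}}]\label{F3}
Let $\Psi$ be proper, l.s.c.\ and convex on a Hilbert space $X$. Let $u\in W^{1,2}(0,T;X)$ and $u^*\in L^2(0,T;X)$ satisfy $u^*(t)\in\partial\Psi(u(t))$ for a.e.\ $t$. Then $\Psi(u)$ is absolutely continuous on $[0,T]$, with derivative $(u^*,\partial_tu)_X$.
\end{fact}

\section{Statements of Main Theorems}

We fix a compact interval $[\eta_-,\eta_+]$, typically $[0,1]$, and make two assumptions.
\begin{description}
\item[(A1)] $g$ is continuous on $[\eta_-,\eta_+]$.
\item[(A2)] On $[\eta_-,\eta_+]$, the function $\alpha$ is of class $C^2$, the function $\alpha_0$ is Lipschitz, and both are positive.
\end{description}
The growth rate of jumps will be given by
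\[
\Lambda(\eta):=\frac{\alpha'(\eta)^2}{\kappa^2\alpha_0(\eta)} .
\]

\begin{defn}[Definition of solution]\label{sol}
A pair $[\eta,\theta]$ is a \emph{solution} to (KWC) if it has the following properties.
\begin{description}
\item[(S0)] $\eta,\theta\in W^{1,2}(0,T;L^2(\Omega))\cap L^\infty(Q)$, $\eta_-\le\eta\le\eta_+$, $\eta\in L^\infty(0,T;H^1(\Omega))$, and $|D\theta(\cdot)|(\Omega)\in L^\infty(0,T)$.
\item[(S1)] For a.e.\ $t$ and all $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$ with compact support,
\[
\int_\Omega\bigl\{(\partial_t\eta+g(\eta))\varphi+\kappa^2\nabla\eta\cdot\nabla\varphi\bigr\}\,dx+\int_\Omega[\varphi\alpha'(\eta)]^*\,d|D\theta|=0 .
\]
\item[(S2)] For a.e.\ $t$ and all $\psi\in BV(\Omega)\cap L^\infty(\Omega)$ such that $\psi-\theta(t)$ has compact support,
\[
\int_\Omega\alpha_0(\eta)\partial_t\theta\,(\theta-\psi)\,dx+\int_\Omega[\alpha(\eta)]^*\,d|D\theta|\le\int_\Omega[\alpha(\eta)]^*\,d|D\psi| .
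\]
\end{description}
\end{defn}

By lower semi-continuity, the $H^1$- and $BV$-bounds in (S0) hold at every $t\in[0,T]$.

\begin{rem}
The definition contains no boundary condition and no energy inequality. Every solution in the sense of \cite{NS} satisfies it, as one sees by using variations that vanish near $\Gamma$. The same is true of bounded finite-energy solutions of the Neumann and Dirichlet problems \cite{MS,MSW1,MSW2}. The degenerate coefficients $\alpha=c_1\eta^2$, $\alpha_0=c_2\eta^2$ of the original model are covered in any cylinder where $\eta$ has a positive lower bound. For them, $\Lambda$ is the constant $4c_1^2/(\kappa^2c_2)$.
\end{rem}

\begin{mTh}[Pinning of grain boundaries]\label{M1}
Assume \textup{(A1)} and \textup{(A2)}, and let $[\eta,\theta]$ be any solution to \textup{(KWC)}. Then $\eta$ is continuous on $(0,T]\times\Omega$. For all $0\le t_0\le t_1\le T$ there is a Borel function $m$ on $\Omega$ such that
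\begin{equation}\label{main}
\Ds\theta(t_1)=m\,\Ds\theta(t_0),\qquad 0\le m(x)\le\exp\int_{t_0}^{t_1}\Lambda(\eta(t,x))\,dt .
\end{equation}
\end{mTh}

\begin{cor}\label{C1}
In the situation of Main Theorem \ref{M1},
\[
\mathcal H^{N-1}\bigl(J_{\theta(t_1)}\setminus J_{\theta(t_0)}\bigr)=0\quad\text{and}\quad \Dc\theta(t_1)=m\,\Dc\theta(t_0).
\]
If the traces are taken with a common orientation, then
\[
\theta^+(t_1)-\theta^-(t_1)=m\,\bigl(\theta^+(t_0)-\theta^-(t_0)\bigr)\quad\mathcal H^{N-1}\text{-a.e.\ on }J_{\theta(t_0)} .
\]
In particular, the class $SBV(\Omega)$ is preserved, and a grain boundary that has disappeared does not come back.
\end{cor}

\begin{mTh}[Propagation of regularity]\label{M2}
Assume \textup{(A1)} and \textup{(A2)}, and let $[\eta,\theta]$ be any solution to \textup{(KWC)}. Let $U\subset\Omega$ be open, let $\theta(0)\in W^{1,p}_\loc(U)$, and suppose that either
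\begin{description}
\item[(A)] $1\le p<2$, or
\item[(B)] $N\le p<\infty$ and $\eta(0)$ is locally Lipschitz in $U$.
\end{description}
Then $\sup_{0\le t\le T}|\theta(t)|_{W^{1,p}(U')}<\infty$ for every open $U'\Subset U$. If moreover $p>N$, then $\theta$ is continuous on $[0,T]\times U$.
\end{mTh}

\begin{rem}
The theorems leave the absolutely continuous part of $D\theta$ free to move. Grains may rotate, and a sharp boundary may fade while a diffuse gradient grows next to it. We make no claim for $p=\infty$ or for $2\le p<N$.
\end{rem}

\section{Key-Lemmas}

\subsection{First properties of solutions}

In this subsection $[\eta,\theta]$ is a fixed solution, and the positive constants $c,C$ may depend on it. Let $\hat h$ be a nonnegative primitive of $\alpha'/\alpha_0$ on $[\eta_-,\eta_+]$, and put
\begin{equation}\label{bh}
b:=\frac{\alpha(\eta)}{\alpha_0(\eta)},\qquad h:=\hat h(\eta).
\end{equation}

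\begin{keyLem}\label{KL1}
There is $z\in L^\infty(Q;\R^N)$ with $|z|\le1$ and $\dv z\in L^2(Q)$ such that, for a.e.\ $t$,
\begin{gather}
\partial_t\theta=b\dv z+\nabla h\cdot z,\qquad(z,D\theta)=|D\theta|,\label{eqth}\\
\Delta h-\kappa^{-2}\partial_th\le[\Lambda(\eta)]^*|D\theta|+C(1+|\nabla\eta|^2)\quad\text{in }\mathscr D'(\Omega).\label{eqh}
\end{gather}
Moreover, $\nabla\eta\in L^4((0,T)\times U)$ for every $U\Subset\Omega$.
\end{keyLem}

\begin{proof}
Fix a time at which (S1) and (S2) hold, and abbreviate $[\alpha(\eta)]^*$ and $\alpha_0(\eta)$ to $\alpha$ and $\alpha_0$. For a finite $\R^N$-valued measure $\mu$ on $\Omega$, let
\[
\mathfrak p(\mu):=\lim_{s\downarrow0}\frac1s\Bigl(\int_\Omega\alpha\,d|D\theta+s\mu|-\int_\Omega\alpha\,d|D\theta|\Bigr)\le\int_\Omega\alpha\,d|\mu| .
\]
This is the directional derivative of a convex function, so it is sublinear. By (S2), we have $-\int\alpha_0\partial_t\theta\,\varphi\,dx\le\mathfrak p(D\varphi)$ for all compactly supported $\varphi\in BV(\Omega)\cap L^\infty(\Omega)$. Such a $\varphi$ is determined by $D\varphi$. Hence the Hahn--Banach theorem gives a linear functional $\mathfrak l\le\mathfrak p$ with
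\[
\mathfrak l(D\varphi)=-\int_\Omega\alpha_0\partial_t\theta\,\varphi\,dx\quad\text{for all these }\varphi .
\]
On $L^1(\Omega;\R^N)$, the functional $\mathfrak l$ is represented by a field $\alpha z$ with $|z|\le1$. Thus $\alpha_0\partial_t\theta=\dv(\alpha z)$. This is the first identity in \eqref{eqth}, and it gives $|\dv z|\le C(|\partial_t\theta|+|\nabla\eta|)$.

For a bounded Borel function $\psi$ we have $\mathfrak p(\pm\psi D\theta)=\pm\int\alpha\psi\,d|D\theta|$, and therefore $\mathfrak l(\psi D\theta)=\int\alpha\psi\,d|D\theta|$. Computing $\mathfrak l(D(\theta\varphi/\alpha))$ by Fact \ref{F1}, we obtain
\begin{equation}\label{pair2}
-\int_\Omega\theta\dv(\varphi z)\,dx=\int_\Omega[\varphi]^*\,d|D\theta|
\end{equation}
for all compactly supported $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$. This proves \eqref{eqth}. After substituting $\dv z=(\partial_t\theta-\nabla h\cdot z)/b$, the conditions \eqref{eqth} become countably many equations that are measurable in $t$ and continuous in $z\in L^2(\Omega;\R^N)$. So $z$ can be chosen measurable in $t$, by the von Neumann--Aumann selection theorem \cite[Theorem III.22]{CV}.

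Next, testing (S1) with $\varphi\hat h'(\eta)$, $\varphi\in C_{\rm c}^\infty(\Omega)$, gives
\[
\kappa^2\Delta h-\partial_th=\kappa^2[\Lambda(\eta)]^*|D\theta|+\kappa^2\nabla\eta\cdot\nabla\bigl(\hat h'(\eta)\bigr)+g(\eta)\hat h'(\eta).
\]
Since $\hat h'$ is Lipschitz, \eqref{eqh} follows.

Finally, \eqref{pair2} shows that $[\alpha'(\eta)]^*|D\theta|=\dv(\alpha'(\eta)\theta z)-\theta\dv(\alpha'(\eta)z)$. Hence (S1) reads
\[
\kappa^2\Delta\eta=\dv F_1+F_2,\qquad|F_1|\le C,\qquad|F_2|\le C(1+|\partial_t\eta|+|\partial_t\theta|+|\nabla\eta|).
\]
Take balls $B'\Subset B\Subset\Omega$, and let $\eta_1\in H^1_0(B)$ solve $\kappa^2\Delta\eta_1=\dv F_1$. By the Calder\'on--Zygmund estimate, $\eta_1$ is bounded in $W^{1,N+4}(B)\subset L^\infty(B)$, uniformly in $t$. So $\eta_2:=\eta-\eta_1$ is uniformly bounded, and $\kappa^2\Delta\eta_2=F_2$. The Gagliardo--Nirenberg inequality and the interior $H^2$-estimate yield
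\[
|\nabla\eta_2|^4_{L^4(B')}\le C|\eta_2|^2_{L^\infty(B')}|\eta_2|^2_{H^2(B')}\le C\bigl(1+|F_2|^2_{L^2(B)}\bigr).
\]
Integration in time completes the proof.
\end{proof}

\begin{keyLem}\label{KL2}
If $B_{2\ell}(x_0)\Subset\Omega$, $0<\ell\le1$ and $0<t\le T$, then
\begin{equation}\label{dens}
|D\theta(t)|(B_\ell(x_0))\le C\ell^{N-1}+C\min\bigl\{\ell^N/t,\ |D\theta(0)|(B_{2\ell}(x_0))\bigr\}.
\end{equation}
The function $\eta$ is continuous on $(0,T]\times\Omega$. If $\theta(0)\in W^{1,N}_\loc(U)$ and $\eta(0)$ is locally Lipschitz in an open set $U\subset\Omega$, then $\nabla\eta\in L^\infty(0,T;L^r(U'))$ for all $r<\infty$ and $U'\Subset U$.
\end{keyLem}

\begin{proof}
Take $\zeta\in C^\infty_{\rm c}(B_{2\ell}(x_0))$ with $0\le\zeta\le1$, $\zeta=1$ on $B_\ell(x_0)$ and $|\nabla\zeta|\le2/\ell$. Define the following functions of time:
\begin{align*}
y_0&:=\ell^{-N}\int\zeta^2\,d|D\theta|,& Z_0&:=\ell^{-N}\int\zeta^2(\dv z)^2\,dx,\\
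y_1&:=\ell^{-N}\int\zeta^2\eta^2\,dx,& Z_1&:=\ell^{-N}\int\zeta^2|\nabla\eta|^2\,dx .
\end{align*}
Let $\Psi(u)$ be the supremum of $-\int u\dv(\zeta^2\psi)\,dx$ over smooth fields $\psi$ with $|\psi|\le1$. This functional is l.s.c.\ and convex on $L^2(\Omega)$, and it equals $\int\zeta^2d|Du|$ when $u\in BV(\Omega)$. Mollifying $z$ shows that $-\int u\dv(\zeta^2z)\,dx\le\Psi(u)$ for all $u$, and \eqref{eqth} gives equality for $u=\theta$. Thus $-\dv(\zeta^2z)\in\partial\Psi(\theta)$. By Fact \ref{F3} and Young's inequality,
\[
y_0'=-\ell^{-N}\int(b\dv z+\nabla h\cdot z)\dv(\zeta^2z)\,dx\le-cZ_0+C_1Z_1+C\ell^{-2}.
\]
Also, \eqref{pair} with $\varphi=\zeta^2$ and (S1) with $\varphi=2\zeta^2\eta$ give
\[
y_0\le C\bigl(Z_0^{1/2}+\ell^{-1}\bigr),\qquad y_1'+\kappa^2Z_1\le C(y_0+\ell^{-2}).
\]
Since $y_1\le C$, the function $y:=y_0+C_1\kappa^{-2}y_1$ satisfies $y'+cy^2\le C\ell^{-2}$. By comparison, $y(t)\le C\ell^{-1}+\min\{C/t,y(0)\}$. This proves \eqref{dens}.

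We prove the last two assertions together. For the first, let $t_0\in(0,T)$ and $U=\Omega$. For the second, let $t_0=0$. Take now $\zeta\in C_{\rm c}^\infty(U)$ equal to $1$ near $\overline{U'}$, and put
\[
\mu(t):=-\zeta\bigl(g(\eta)\mathcal L^N+[\alpha'(\eta)]^*|D\theta|\bigr).
\]
By \eqref{dens} and H\"older's inequality, $|\mu(t)|(B)\le C\ell^{N-1}$ for all balls $B\subset\R^N$ of radius $\ell$ and all $t\ge t_0$. Let $\mathcal K_s$ be the heat kernel of $\partial_t-\kappa^2\Delta$. Summing over annuli of width $\sqrt s$, we get $|\nabla\mathcal K_s*\mu(t)|_{L^\infty}\le Cs^{-1}$. Also $|\nabla\mathcal K_s*\mu(t)|_{L^1}\le Cs^{-1/2}$. Hence
\[
|\nabla\mathcal K_s*\mu(t)|_{L^r}\le Cs^{-1+1/(2r)},
\]
which is integrable at $s=0$. The function
\[
\eta(t)-\mathcal K_{t-t_0}*(\zeta\eta(t_0))-\int_{t_0}^t\mathcal K_{t-s}*\mu(s)\,ds ,
\]
extended by zero for $t<t_0$, solves the heat equation near $\overline{U'}$. So its gradient is bounded on $(t_0,T)\times U'$. It follows that $\nabla\eta\in L^\infty(t_1,T;L^r(U'))$ for every $t_1>t_0$, and also for $t_1=t_0$ if $\zeta\eta(t_0)$ is Lipschitz. For $r>N$, this bound and $\eta\in C([0,T];L^2(\Omega))$ imply continuity, by the Arzel\`a--Ascoli theorem.
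\end{proof}

\subsection{A regularized functional for large gradients}\label{ss:reg}

This subsection deals only with smooth functions on a flat $N$-dimensional torus $\bT$. Integrals without a domain are over $\bT$, with respect to $dx$. We use the smooth profile
\[
\chi(\xi):=\begin{cases}\exp\bigl(-(\xi-1)^{-1/2}\bigr),&\xi>1,\\0,&\xi\le1,\end{cases}
\qquad\Theta(\xi):=\int_0^\xi\chi,\qquad M(\xi):=|\xi|^{1/2}\chi(\xi)+\xi\chi'(\xi).
\]
For $\xi>1$ and $r\ge2$, it satisfies
\begin{equation}\label{prof}
\frac1{4\xi}\le(1-\chi)^2\le\frac3{\xi+1},\qquad\chi\le2\xi^{3/2}\chi',\qquad\chi\le M\le C_r\Theta^{1-1/r}.
\end{equation}
Indeed, put $s=(\xi-1)^{-1/2}$. The first two properties follow from $\frac s{1+s}\le1-e^{-s}\le\min\{1,s\}$ and $\chi'=\frac12s^3\chi$. For the last one, only the two ends need to be checked. As $\xi\to\infty$, we have $M\sim\xi^{1/2}$ and $\Theta\sim\xi$. As $\xi\downarrow1$, we have $M\le Cs^3e^{-s}$ and $\Theta\ge cs^{-3}e^{-s}$.

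Fix a vector $\bn$ with $|\bn|<1$, constants $k\ge1$ and $\eps,\delta,\lambda\in(0,1]$, and a smooth weight $\rho>0$. For smooth $u$ and $a$ with $0\le a\le k$, define
\begin{equation}\label{E}
\begin{gathered}
\cE(u,a):=\min_{v\in C^\infty(\bT)}\int\rho\Bigl\{\eps w+k\,\Theta\Bigl(\frac{w-a}k\Bigr)+\frac{(u-v)^2}{2\lambda}\Bigr\},\\
\text{where }w:=\sqrt{|\nabla v|^2+\delta^2}-\bn\cdot\nabla v .
\end{gathered}
\end{equation}
By Lemma \ref{L:smooth} in the Appendix, the minimum is attained. From now on $v$ is the minimizer. The shift $a$ will serve to cancel the term $\partial_th$ in \eqref{eqh}.

It is convenient to add a variable $x_{N+1}$, and to put $\bar u:=u+\delta x_{N+1}$ and $\bar v:=v+\delta x_{N+1}$. We regard $\R^N$ as a subspace of $\R^{N+1}$, and take gradients and divergences in $\R^{N+1}$. All functions other than $\bar u$ and $\bar v$ are independent of $x_{N+1}$, so we can still integrate by parts over $\bT$. Put
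\begin{gather*}
\nu:=\frac{\nabla\bar v}{|\nabla\bar v|},\qquad X:=\nu-\bn,\qquad\xi:=\frac{w-a}k,\qquad\beta:=\eps+\chi(\xi),\qquad q:=\frac{u-v}\lambda,\\
H:=\dv\nu=\dv X,\qquad K:=\rho^{-1}\dv(\rho X),\qquad e:=|\nabla\bar u|-\nu\cdot\nabla\bar u\ge0 .
\end{gather*}
We write $\partial_X:=X\cdot\nabla$ and $\partial_\nu:=\nu\cdot\nabla$, and we omit the argument $\xi$ of $\chi,\chi',\Theta$ and $M$. Note that
\[
w=(X\cdot\nu)|\nabla\bar v|,\qquad1-|\bn|\le X\cdot\nu\le|X|\le2 .
\]
The Euler--Lagrange equation of \eqref{E} is
\begin{equation}\label{EL}
\rho q=-\dv(\rho\beta X),\quad\text{that is,}\quad\partial_X\beta=-q-\beta K .
\end{equation}
Since $\partial_X\bar u=|\nabla\bar u|_\bn-e$, we also have
\begin{equation}\label{dq}
\lambda\,\partial_Xq=\partial_X\bar u-w\ge-e-w .
\end{equation}

Finally, let $P:=\mathrm{Id}-\nu\otimes\nu$, $A:=P\nabla^2\bar v\,P/|\nabla\bar v|$ and $\tau:=\partial_X\nu$. Thus $A$ is the second fundamental form of the level sets of $\bar v$. From $\nabla X=\nabla\nu=P\nabla^2\bar v/|\nabla\bar v|$ and $\nabla w=\nabla^2\bar v\,X$, we obtain
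\begin{equation}\label{geo}
\tau=\frac{P\nabla w}{|\nabla\bar v|},\qquad\partial_XH=\dv\tau-|A|^2,\qquad H^2\le N|A|^2,\qquad|\nabla\nu|\le C_\bn(|A|+|\tau|).
\end{equation}
For the last bound, observe that $A$ gives the derivatives of $\nu$ along $\nu^\perp$, and $\tau$ gives its derivative along the transversal vector $X$.

The next lemma estimates $q$ in $L^2$ on the set where $\lambda q^2$ is large compared with the gradient of $v$.

\begin{keyLem}\label{KL3}
Let $0<\sigma\le\frac12$ and $S:=\{(1-\chi)^2\lambda q^2>12k\beta/\sigma\}$. Then
\[
\int_S\rho\,\frac{\eps^\sigma q^2}{\beta^{1+\sigma}}\le\frac{18}{\sigma^2}\int\rho\Bigl(\beta K^2+\frac e\lambda\Bigr).
\]
\end{keyLem}

\begin{proof}
Put $\gamma:=1-\chi=1+\eps-\beta$, $\omega:=(\eps/\beta)^\sigma$ and $c_*:=(12k/(\sigma\lambda))^{1/2}$. Both $\gamma$ and $\omega$ take values in $(0,1]$. Consider
\[
F:=\sgn(q)\,\omega\,\bigl[\gamma|q|-c_*\beta^{1/2}\bigr]^+ .
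\]
This is a locally Lipschitz function of $(q,\beta)$. It vanishes outside $S$, and so does its gradient on $\bT$, almost everywhere. On $S$ we have $|F|\le\omega|q|$, $\partial F/\partial q=\omega\gamma$ and $\partial F/\partial\beta=-\sgn(q)F_1$, where
\[
F_1=\frac\omega\beta\Bigl\{(\sigma\gamma+\beta)|q|+\bigl(\tfrac12-\sigma\bigr)c_*\beta^{1/2}\Bigr\}.
\]
Since $1\le\gamma+\beta\le2$, and $c_*\beta^{1/2}<\gamma|q|$ on $S$, it follows that $\sigma\omega|q|/\beta\le F_1\le2\omega|q|/\beta$. Therefore \eqref{EL} and \eqref{dq} give, on $S$,
\begin{align*}
\rho^{-1}\dv(\rho FX)&=FK+\omega\gamma\,\partial_Xq+F_1\bigl(|q|+\sgn(q)\beta K\bigr)\\
&\ge\omega\Bigl(\frac{\sigma q^2}\beta-3|q||K|-\frac w\lambda-\frac e\lambda\Bigr).
\end{align*}
By \eqref{prof} and $w\le k(\xi+1)$, we have $\gamma^2w\le3k$ everywhere. Hence $w/\lambda\le\sigma q^2/(4\beta)$ on $S$. Also $3|q||K|\le\sigma q^2/(4\beta)+9\beta K^2/\sigma$. The integral of $\dv(\rho FX)$ vanishes, so
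\[
0\ge\int_S\rho\Bigl(\frac{\sigma\omega q^2}{2\beta}-\frac9\sigma\beta K^2-\frac e\lambda\Bigr),
\]
and the assertion follows.
\end{proof}

We come to the main inequality. Apart from $\Delta h$, it contains only first derivatives of the coefficients.

\begin{keyLem}\label{KL4}
Let $0<b_0\le b_1$, $L\ge0$ and $0<\sigma\le\frac12$. Let $b,h:\bT\to\R$ and $z:\bT\to\R^N$ be any smooth functions with $b_0\le b\le b_1$ and $|z|\le1$. Put
\[
G:=|\nabla a|+|\nabla b|+|\nabla h|+|\nabla\log\rho| .
\]
Then, with a constant $C$ that depends only on $N,\bn,b_0,b_1,L$ and $\sigma$,
\begin{equation}\label{key}
\begin{aligned}
\int\rho q\,(b\dv z+\nabla h\cdot z-Lu)
&\le\int\rho\chi\,(X\cdot\nu)\bigl(\Delta h-L|\nabla u|\bigr)+C\int\rho\,(\eps+\eps^{-\sigma}M)G^2\\
&\quad+\frac C\lambda\int\rho\bigl(|\nabla u|-z\cdot\nabla u+\delta\bigr)+C\lambda\int\rho|\nabla u| .
\end{aligned}
\end{equation}
\end{keyLem}

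\begin{proof}
The left-hand side is the sum of
\begin{gather*}
I_1:=\int\rho q\,(bH+\partial_\nu h),\qquad I_2:=\int\rho q\,\bigl\{b\dv(z-\nu)+\nabla h\cdot(z-\nu)\bigr\},\\
I_3:=-L\int\rho qu .
\end{gather*}

\noindent\textbf{Estimate of $I_1$.}
By \eqref{EL}, $\rho q=-\eps\rho K-\dv(\rho\chi X)$. Hence
\begin{equation}\label{I1a}
I_1=-\eps\int\rho K(bH+\partial_\nu h)+\int\rho\chi\,\partial_X(bH+\partial_\nu h).
\end{equation}
Since $|K-H|\le2G$, the first term is at most $\eps\int\rho(-\frac{b_0}2H^2+CG^2)$. For the second term, we introduce the field
\[
Y:=(\partial_\nu h)X-(X\cdot\nu)\nabla h .
\]
It satisfies $Y\cdot\nu=0$, $|Y|\le4G$, and
\[
\partial_X(\partial_\nu h)=(X\cdot\nu)\Delta h+\dv Y-H\partial_\nu h+\nabla(X\cdot\nu)\cdot\nabla h .
\]
Together with \eqref{geo}, this gives
\[
\partial_X(bH+\partial_\nu h)\le(X\cdot\nu)\Delta h-b|A|^2+\dv(b\tau+Y)+C(|A|+|\tau|)G .
\]
We multiply by $\rho\chi$ and integrate the divergence by parts. The field $b\tau+Y$ is orthogonal to $\nu$, so only the tangential part of $\nabla\chi$ appears. It is
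\[
P\nabla\chi=\mathsf m\Bigl(\tau-\frac{P\nabla a}{|\nabla\bar v|}\Bigr),\qquad\mathsf m:=\frac{\chi'|\nabla\bar v|}k .
\]
Only the set $\{\xi>1\}$ contributes. There $k\xi\le w\le2k\xi$, so that $|\nabla\bar v|\ge\frac12$ and $\frac12\xi\chi'\le\mathsf m\le C\xi\chi'$. Thus the second term of \eqref{I1a} is at most
\[
\int\rho\Bigl\{\chi(X\cdot\nu)\Delta h-\frac{b_0}2\chi|A|^2-b_0\mathsf m|\tau|^2+C(\mathsf m+\chi)\bigl(|\tau|G+G^2\bigr)\Bigr\}.
\]
By Young's inequality and \eqref{prof}, the sum of the last two terms in braces is at most $C(\mathsf m+\chi+\chi^2/\mathsf m)G^2\le CMG^2$. Since $N|A|^2\ge H^2\ge\frac12K^2-4G^2$, we conclude with $c_0:=b_0/(4N)$ that
\begin{equation}\label{I1}
I_1\le\int\rho\bigl\{\chi(X\cdot\nu)\Delta h-c_0\beta K^2+C(\eps+M)G^2\bigr\}.
\end{equation}

\noindent\textbf{Estimate of $I_2$.}
Integration by parts gives
\[
I_2=-\int\rho b\,\nabla q\cdot(z-\nu)+\int q\,\bigl(\rho\nabla h-\nabla(\rho b)\bigr)\cdot(z-\nu).
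\]
Since $\lambda\nabla q=\nabla\bar u-|\nabla\bar v|\nu$, we have
\[
\lambda\nabla q\cdot(z-\nu)=e+|\nabla\bar v|(1-z\cdot\nu)-\bigl(|\nabla\bar u|-z\cdot\nabla u\bigr).
\]
Moreover, $1-z\cdot\nu\ge\frac12|z-\nu|^2$. Hence
\begin{equation}\label{I2a}
\begin{aligned}
I_2&\le\frac{b_1}\lambda\int\rho\bigl(|\nabla u|-z\cdot\nabla u+\delta\bigr)-\frac{b_0}\lambda\int\rho\Bigl(e+\frac12|\nabla\bar v||z-\nu|^2\Bigr)+\int\rho Z,\\
Z&:=(1+b_1)|q||z-\nu|G .
\end{aligned}
\end{equation}
We estimate $Z$ on three sets that cover $\bT$.
\begin{itemize}
\item On $\{\xi\le1\}$, equation \eqref{EL} reads $q=-\eps K$, and $\beta=\eps$. So $Z\le\frac{c_0}2\beta K^2+C\eps G^2$.
\item On $\{\xi>1\}\setminus S$, \eqref{prof} gives $\lambda q^2\le48k\xi\beta/\sigma\le C\beta|\nabla\bar v|$. So
\[
Z\le\frac{b_0}{2\lambda}|\nabla\bar v||z-\nu|^2+C\beta G^2 .
\]
\item On $S$, we use $|z-\nu|\le2$ to write
\[
Z\le c_1\frac{\eps^\sigma q^2}{\beta^{1+\sigma}}+C\frac{\beta^{1+\sigma}}{\eps^\sigma}G^2,\qquad c_1:=\frac{c_0\sigma^2}{36}.
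\]
By Key-Lemma \ref{KL3}, the first term contributes at most $\frac{c_0}2\int\rho(\beta K^2+e/\lambda)$. In the second term, $\eps^{-\sigma}\beta^{1+\sigma}\le2(\eps+\eps^{-\sigma}\chi)$.
\end{itemize}
Inserting these bounds in \eqref{I2a}, and using $c_0\le b_0$, we find
\begin{equation}\label{I2}
I_2\le\int\rho\Bigl\{\frac{b_1}\lambda\bigl(|\nabla u|-z\cdot\nabla u+\delta\bigr)-\frac{b_0e}{2\lambda}+c_0\beta K^2+C(\eps+\eps^{-\sigma}M)G^2\Bigr\}.
\end{equation}

\noindent\textbf{Estimate of $I_3$.}
By \eqref{EL}, $I_3=-L\int\rho\beta\,X\cdot\nabla u$. The identity $\bigl|\nabla\bar u-|\nabla\bar u|\nu\bigr|^2=2e|\nabla\bar u|$ implies
\[
X\cdot\nabla u\ge X\cdot\nabla\bar u-\delta\ge(X\cdot\nu)|\nabla u|-2\bigl(2e|\nabla\bar u|\bigr)^{1/2}-\delta .
\]
Since $\chi\le\beta\le2$, Young's inequality gives
\begin{equation}\label{I3}
I_3\le\int\rho\Bigl\{-L\chi(X\cdot\nu)|\nabla u|+\frac{b_0e}{2\lambda}+C\lambda|\nabla u|+C\delta\Bigr\}.
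\end{equation}
The sum of \eqref{I1}, \eqref{I2} and \eqref{I3} gives \eqref{key}.
\end{proof}

\section{Estimate for large gradients}

We now return to non-smooth functions. Let $U\subset\R^N$ be bounded and open, and put $U_T:=(0,T)\times U$. Let $r\ge2$, $L\ge0$, $b_0>0$ and $|\bn|<1$. We consider functions $u,a,b,h,f$ and a vector field $z$ on $U_T$ with the following properties.
\begin{description}
\item[(H1)] $u,a\in W^{1,2}(0,T;L^2(U))$, $\sup_t|Du(t)|(U)<\infty$, $a,b,h\in L^\infty(U_T)$, and $\dv z\in L^2(U_T)$. Moreover, $a\ge0$, $b\ge b_0$, $f\ge0$ and $|z|\le1$.
\item[(H2)] $f+|\bn||\partial_ta|+|\nabla a|^2+|\nabla b|^2+|\nabla h|^2\in L^r(U_T)$.
\item[(H3)] For a.e.\ $t$, the following relations hold in $U$:
\[
\partial_tu+Lu=b\dv z+\nabla h\cdot z,\qquad(z,Du)=|Du|,\qquad\Delta h-\partial_ta\le L|Du|+f .
\]
\end{description}

\begin{thm}\label{T1}
Assume \textup{(H1)--(H3)}. Let $0\le\zeta\in C_{\rm c}^\infty(U)$, $1<p<r$ and $\iota>0$. Then there are constants $R,k_0,C$ such that, for all $k\ge k_0$ and $t\in[0,T]$,
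\begin{equation}\label{T1e}
\int_U\zeta^{2r}\,d\cT^\bn_{Rk}(u(t))\le(1+\iota)\int_U\zeta^{2r}\,d\cT^\bn_k(u(0))+Ck^{1-p}.
\end{equation}
\end{thm}

\begin{proof}
Choose $\mu>0$ and $R>2$ with $e^{\mu T}\le(1+\iota)\chi(R-1)$. Choose $\sigma\in(0,\frac12]$ with $\sigma r(p-1)\le r-p$. Let $k\ge k_0:=1+|a|_{L^\infty(U_T)}$, and put $\eps:=k^{1-p}$. Then
\begin{equation}\label{eps}
\eps^{-\sigma r}k^{1-r}\le k^{1-p}.
\end{equation}
Let $\lambda\in(0,1]$. Below, $C$ is independent of $t$, $k$, $\lambda$ and the index $j$.
\medskip

\noindent\textbf{Step 1: mollification.}
Multiply $u,a,b-b_0,h,f$ and $z$ by a cut-off function in $C_{\rm c}^\infty(U;[0,1])$ that equals $1$ near $\operatorname{supp}\zeta$, and regard the products as functions on a large torus $\bT$. Then (H1) and (H2) hold on $\bT$, and (H3) holds near $\operatorname{supp}\zeta$. A subscript $j$ on these functions, or on a measure, denotes mollification in $x$ at scale $1/j$. Define the errors
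\begin{align*}
\cS_j&:=\partial_tu_j+Lu_j-b_j\dv z_j-\nabla h_j\cdot z_j,\\
\cR_j&:=\cS_j^2+\bigl(|\nabla u_j|-z_j\cdot\nabla u_j\bigr)+\bigl[\Delta h_j-\partial_ta_j-L|\nabla u_j|-f_j\bigr]^+ .
\end{align*}
Each $\cR_j$ is nonnegative and integrable on $(0,T)\times\bT$. We claim that $\int_0^T\!\int\zeta^{2r}\cR_j\to0$.

Indeed, $b_j$ and $z_j$ converge boundedly in measure, while $u_j$, $\partial_tu_j$, $\dv z_j$ and $\nabla h_j$ converge in $L^2$. By (H3), $\zeta^r\cS_j\to0$ in $L^2$. Next, for a.e.\ $t$, \eqref{pair} gives
\[
\int\zeta^{2r}z_j\cdot\nabla u_j=-\int u_j\dv(\zeta^{2r}z_j)\longrightarrow\int\zeta^{2r}\,d|Du|=\lim_{j\to\infty}\int\zeta^{2r}|Du|_j .
\]
Note that $z_j\cdot\nabla u_j\le|\nabla u_j|\le|Du|_j$. For large $j$, (H3) shows that on $\operatorname{supp}\zeta$ the last two terms of $\cR_j$ add up to at most $(1+L)(|Du|_j-z_j\cdot\nabla u_j)$. The claim follows by dominated convergence in $t$.

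We can therefore choose $\delta_j\in(0,1/j)$ so small that the weights $\rho_j:=(\zeta+\delta_j)^{2r}$ satisfy
\begin{equation}\label{res}
\int_0^T\!\!\int\rho_j(\cR_j+\delta_j)\longrightarrow0 .
\end{equation}
Let $G_j$ be the function $G$ of Key-Lemma \ref{KL4} formed from $a_j,b_j,h_j,\rho_j$, and put $W_j:=f_j+|\bn||\partial_ta_j|+G_j^2$. Since $\rho_j|\nabla\log\rho_j|^{2r}=(2r|\nabla\zeta|)^{2r}$, (H2) gives
\begin{equation}\label{W}
\int_0^T\!\!\int\rho_j(1+W_j)^r\le C .
\end{equation}

\noindent\textbf{Step 2: a differential inequality.}
Use the functional \eqref{E} with $\rho=\rho_j$ and $\delta=\delta_j$, and put $E_j(t):=\cE(u_j(t),a_j(t))$. For fixed parameters, $\cE$ is Lipschitz for the $L^2\times L^2$-norm on bounded sets, as one sees by using the minimizer for one pair as a competitor for the other. So $E_j$ is absolutely continuous. Freezing the minimizer at a time $t$ gives a function of time that lies above $E_j$ and touches it at $t$. Hence, in the notation of Section \ref{ss:reg},
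\[
E_j'=\int\rho_j\bigl(q\,\partial_tu_j-\chi\,\partial_ta_j\bigr)\quad\text{for a.e.\ }t .
\]
We express $\partial_tu_j$ through $\cS_j$ and apply Key-Lemma \ref{KL4}. Since $X\cdot\nu=1-\bn\cdot\nu\in(0,2)$, we have
\begin{gather*}
\chi(X\cdot\nu)\bigl(\Delta h_j-L|\nabla u_j|\bigr)-\chi\,\partial_ta_j\le\chi\bigl(2f_j+|\bn||\partial_ta_j|\bigr)+2\cR_j,\\
q\,\cS_j\le\mu\frac{\lambda q^2}2+\frac{\cR_j}{2\mu\lambda}.
\end{gather*}
Therefore
\[
E_j'\le\int\rho_j\Bigl\{\mu\frac{\lambda q^2}2+C(\eps+\eps^{-\sigma}M)W_j+\frac C\lambda(\cR_j+\delta_j)\Bigr\}+C\lambda .
\]
By \eqref{prof} and Young's inequality,
\[
C\eps^{-\sigma}MW_j\le\mu k\Theta+C\eps^{-\sigma r}k^{1-r}W_j^r .
\]
The terms $\lambda q^2/2$ and $k\Theta$ both occur in the integrand of \eqref{E}. In view of \eqref{eps}, we arrive at
\begin{equation}\label{ode}
E_j'\le\mu E_j+Ck^{1-p}\int\rho_j(1+W_j)^r+\frac C\lambda\int\rho_j(\cR_j+\delta_j)+C\lambda .
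\end{equation}

\noindent\textbf{Step 3: passage to the limit.}
Since $0\le a_j\le k$ and $\chi$ is nondecreasing,
\begin{equation}\label{sand}
\chi(R-1)\,[w-Rk]^+\le k\,\Theta\Bigl(\frac{w-a_j}k\Bigr)\le[w-k]^+\quad\text{for all }w\ge0 .
\end{equation}
At time $0$, take $v=u_j(0)$ as a competitor in \eqref{E}. By Jensen's inequality, $[\,|\nabla u_j|_\bn-k]^+\le(\cT_k^\bn(u))_j$. Thus
\[
\limsup_{j\to\infty}E_j(0)\le\int_U\zeta^{2r}\,d\cT^\bn_k(u(0))+C\eps .
\]
Gronwall's lemma, applied to \eqref{ode} with \eqref{res} and \eqref{W}, now gives
\begin{equation}\label{gr}
\limsup_{j\to\infty}E_j(t)\le B+C\lambda,\qquad B:=e^{\mu T}\int_U\zeta^{2r}\,d\cT^\bn_k(u(0))+Ck^{1-p}.
\end{equation}
Fix $t$, and let $\lambda_i\downarrow0$. By \eqref{sand} and \eqref{gr}, we can choose $j_i\to\infty$ so that the corresponding minimizers $v_i$ satisfy
\[
\limsup_{i\to\infty}\int\zeta^{2r}\Bigl\{\chi(R-1)\bigl[\,|\nabla v_i|_\bn-Rk\bigr]^++\frac{(u_{j_i}(t)-v_i)^2}{2\lambda_i}\Bigr\}\le B .
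\]
In particular, $v_i\to u(t)$ in $L^2(\{\zeta^{2r}>s\})$ for each $s>0$. Apply Fact \ref{F2} on these open sets, integrate in $s$, and use Fatou's lemma. The result is
\[
\chi(R-1)\int_U\zeta^{2r}\,d\cT^\bn_{Rk}(u(t))\le B,
\]
which implies \eqref{T1e}.
\end{proof}

\section{Proofs of Main Theorems}

Let $[\eta,\theta]$ be a solution, with $b,h,z$ as in \eqref{bh} and Key-Lemma \ref{KL1}. Let $U\Subset\Omega$ be open, let $0\le t_0<t_1\le T$, and let $L$ be a constant such that
\begin{equation}\label{L}
\Lambda(\eta)\le L\quad\text{a.e.\ in }(t_0,t_1)\times U .
\end{equation}
We apply Theorem \ref{T1} on this cylinder to the field $z$ and the functions
\begin{equation}\label{sub}
u:=e^{-Lt}\theta,\quad\tilde b:=e^{-Lt}b,\quad\tilde h:=e^{-Lt}h,\quad a:=\kappa^{-2}\tilde h,\quad f:=C(1+|\nabla\eta|^2),
\end{equation}
with $\tilde b,\tilde h$ in the roles of $b,h$. Condition (H1) follows from (S0) and Key-Lemma \ref{KL1}. The first two relations of (H3) follow from \eqref{eqth}. For the third, \eqref{eqh} gives
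\[
\Delta\tilde h-\partial_ta=e^{-Lt}\bigl(\Delta h-\kappa^{-2}\partial_th\bigr)+La\le L|Du|+f,
\]
if the constant in $f$ is large enough. Finally, (H2) holds in each of the following cases:
\begin{description}
\item[($\flat$1)] $r=2$ and $|\bn|<1$, because $\partial_t\eta\in L^2$ and, by Key-Lemma \ref{KL1}, $\nabla\eta\in L^4$ on the cylinder;
\item[($\flat$2)] $r\ge2$, $\bn=0$, and $\nabla\eta\in L^{2r}((t_0,t_1)\times U)$.
\end{description}

\subsection{Proof of Main Theorem \ref{M1}}

The continuity of $\eta$ is part of Key-Lemma \ref{KL2}. Use Theorem \ref{T1} in the case ($\flat$1), with $p=\frac32$. Let $k\to\infty$ in \eqref{T1e}, and then $\iota\downarrow0$. The absolutely continuous parts in \eqref{tail} disappear. Since $\zeta$ is arbitrary, \eqref{L} implies
\begin{equation}\label{sing}
|\Ds\theta(t_1)|_\bn\le e^{L(t_1-t_0)}|\Ds\theta(t_0)|_\bn\quad\text{as measures in }U,\ \text{ for all }|\bn|<1 .
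\end{equation}

First take $L=\max\Lambda$, so that \eqref{sing} holds in all of $\Omega$. The choice $\bn=0$ allows us to write
\[
\Ds\theta(t_i)=V_i\,|\Ds\theta(t_0)|,\quad i=0,1,
\]
with Borel fields $V_i$ and $|V_0|=1$. Now let $\bn$ run through a countable dense subset of the unit ball. For $|\Ds\theta(t_0)|$-a.e.\ $x$, \eqref{sing} gives
\[
|V_1(x)|-\bn\cdot V_1(x)\le e^{LT}\bigl(1-\bn\cdot V_0(x)\bigr)\quad\text{for all these }\bn .
\]
Letting $\bn\to V_0(x)$, we find $|V_1|\le V_0\cdot V_1$, that is, $V_1=|V_1|V_0$. This is the identity in \eqref{main}, with $m:=|V_1|\ge0$.

It remains to bound $m$. Suppose that $t_0>0$, and let $\iota>0$. By the continuity of $\eta$, each point of $\Omega$ has a neighborhood $U\Subset\Omega$, and a partition $t_0=s_0<\dots<s_n=t_1$, such that $\Lambda(\eta)$ oscillates by at most $\iota$ on each $[s_{i-1},s_i]\times U$. Let $L_i$ be its supremum there. Applying \eqref{sing} with $\bn=0$ on the successive intervals, we obtain
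\[
m(x)\le\exp\sum_{i=1}^nL_i(s_i-s_{i-1})\le\exp\Bigl(\int_{t_0}^{t_1}\Lambda(\eta(t,x))\,dt+\iota T\Bigr)
\]
for $|\Ds\theta(t_0)|$-a.e.\ $x\in U$. Cover $\Omega$ by countably many such sets, and let $\iota\downarrow0$. This proves the bound in \eqref{main}, after setting $m=0$ on a null set.

If $t_0=0$, use this bound on $[s,t_1]$, use \eqref{sing} with $L=\max\Lambda$ on $[0,s]$, and let $s\downarrow0$.\qed

\begin{proof}[Proof of Corollary \ref{C1}]
The set $J:=J_{\theta(t_0)}\cup J_{\theta(t_1)}$ is $\sigma$-finite for $\mathcal H^{N-1}$. Hence the restriction of $\Ds\theta(t_i)$ to $J$ is its jump part, and the restriction to $\Omega\setminus J$ is its Cantor part. All assertions follow by restricting \eqref{main} to these two sets.
\end{proof}

\subsection{Proof of Main Theorem \ref{M2}}

By Main Theorem \ref{M1}, $\Ds\theta(t)=0$ in $U$ for all $t$. Together with (S0), this settles the case $p=1$.

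Let $p>1$. After shrinking $U$ slightly, we may use \eqref{sub} on $(0,T)\times U$, with $L=\max\Lambda$ and $\bn=0$. In the case (A), we take $r=2$ and use ($\flat$1). In the case (B), we take $r=p+1$ and use ($\flat$2), which holds by Key-Lemma \ref{KL2}. In both cases we can choose $p_1\in(p,r)$. Let $0\le\zeta\in C_{\rm c}^\infty(U)$ equal $1$ on $U'$. Theorem \ref{T1} gives
\[
\int_U\zeta^{2r}\bigl[|\nabla u(t)|-Rk\bigr]^+dx\le2\int_U\zeta^{2r}\bigl[|\nabla u(0)|-k\bigr]^+dx+Ck^{1-p_1},\qquad k\ge k_0 .
\]
Multiply by $k^{p-2}$ and integrate over $k\in(k_0,\infty)$. The last term is integrable because $p_1>p$. For $y\ge0$ we have
\[
\int_0^\infty[y-Rk]^+k^{p-2}\,dk=\frac{R^{1-p}y^p}{p(p-1)},\qquad\int_0^{k_0}[y-Rk]^+k^{p-2}\,dk\le Cy .
\]
Therefore
\[
\int_U\zeta^{2r}|\nabla\theta(t)|^p\,dx\le C\Bigl(1+\int_U\zeta^{2r}|\nabla\theta(0)|^p\,dx\Bigr)\quad\text{for all }t\in[0,T].
\]
If $p>N$, the functions $\theta(t)$ are locally equicontinuous in $U$, by Morrey's inequality. Since $\theta\in C([0,T];L^2(\Omega))$, it follows that $\theta$ is continuous on $[0,T]\times U$.\qed

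\section{Appendix}

\subsection{Smooth minimizers}

\begin{lem}\label{L:smooth}
In the setting of Section \ref{ss:reg}, the minimum in \eqref{E} is attained at a unique smooth function.
\end{lem}

\begin{proof}
The integrand is smooth and strictly convex in $(v,\nabla v)$. Because $\eps,\delta>0$, its Hessian in $\nabla v$ is uniformly positive definite on bounded sets. So it suffices to find a smooth solution of \eqref{EL}.

We first bound the gradient of a smooth solution. Here $C$ may depend on all fixed parameters, on $\rho$ and $a$, and on $|u|_{C^1}$. Let $x_0$ be a maximum point of $w-a$. It is enough to bound $w(x_0)$, so assume $w(x_0)\ge1$. At $x_0$ we have $\nabla w=\nabla a$ and $\nabla^2w\le\nabla^2a$. Hence $|\nabla\log w|\le C$ and $\nabla^2\log w\le C\,\mathrm{Id}$ there. By \eqref{geo}, $\tau=(X\cdot\nu)P\nabla\log w$. It follows that, at $x_0$,
\[
|\tau|\le C,\qquad\dv\tau\le C(1+|\nabla\nu|)\le C(1+|A|),
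\]
and consequently
\[
\partial_XK=\dv\tau-|A|^2+\tau\cdot\nabla\log\rho+X\cdot(\nabla^2\log\rho)X\le C .
\]
The function $\beta$ also has a maximum at $x_0$. Differentiating \eqref{EL} along $X$, we get $\partial_Xq\ge-\beta\,\partial_XK\ge-C$ at $x_0$. The identity in \eqref{dq} now gives $w(x_0)\le C$. Thus $|\nabla v|\le C$ on $\bT$. Since $\int\rho(u-v)=0$, we also have $|v|\le C$.

The H\"older estimate for gradients \cite[Theorem 13.1]{GT} and Schauder theory then bound all derivatives of $v$. The linearization of \eqref{EL} is a coercive elliptic operator in divergence form, so it is invertible between H\"older spaces on $\bT$. Let $u^\circ$ be the smooth datum for which $v=0$ solves \eqref{EL}. The continuity method along $(1-s)u^\circ+su$, $0\le s\le1$, yields the required solution.
\end{proof}

\subsection{Two examples}

\begin{ex}[The bound in \eqref{main} is attained]\label{ex1}
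On $[0,1]$, let $\alpha(\eta)=1+\eta$, $\alpha_0=1$ and $g(\eta)=-\eta/\kappa^2$. Then $\Lambda=\kappa^{-2}$. Let $\Omega$ be the unit ball, let $0<c\le e^{-T/\kappa^2}$, and put
\[
\eta(t,x):=c\,e^{t/\kappa^2}|x_1|,\qquad\theta(t,x):=\kappa^2c\,e^{t/\kappa^2}\sgn x_1 .
\]
We have $\partial_t\eta+g(\eta)=0$ and $\kappa^2\Delta\eta=|D\theta|$, so (S1) holds. Also $\partial_t\theta=\partial_1\alpha(\eta)$ and $|D\theta|=D_1\theta$. So (S2) follows from $|D\psi|\ge D_1\psi$ and an integration by parts. The jump across $\{x_1=0\}$ is multiplied by exactly $e^{\Lambda(t_1-t_0)}$.
\end{ex}

\begin{ex}[Jumps can be created on $\Gamma$]\label{ex2}
This is the boundary detachment found in \cite{GNRS}, written for the system of \cite{NS}. Take all weights and mobilities equal to $1$, all perturbations equal to $0$, and $\eta\equiv1$. For radial functions, the formulation in \cite[Key-Lemma 1]{NS} consists of $\partial_t\theta=\dv z$ and $(z,D\theta)=|D\theta|$ in $\Omega$, together with
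\[
\partial_t\theta_\Gamma=-z\cdot n_\Gamma,\qquad(z\cdot n_\Gamma)(\theta_\Gamma-\theta|_\Gamma)=\bigl|\theta_\Gamma-\theta|_\Gamma\bigr|\quad\text{on }\Gamma .
\]
Here $\theta_\Gamma$ is the boundary unknown, and $n_\Gamma$ is the outer normal. Let $\Omega=\{\frac12<|x|<2\}\subset\R^2$. For small $t$, define $R(t)$ and $c(t)$ by
\[
\frac d{dt}\Bigl(1-R-\frac tR\Bigr)=c:=\frac{2R}{8-R^2},\qquad R(0)=1 .
\]
With $\ell:=\min\{|x|,R(t)\}$, put
\[
\theta:=1-\ell-\frac t\ell,\qquad z:=\Bigl(\frac c2\bigl(|x|^2-\ell^2\bigr)-\ell\Bigr)\frac x{|x|^2}.
\]
Then $|z|\le1$, and the two relations in $\Omega$ hold. On the outer circle, $z\cdot n_\Gamma=-c$, and we take $\theta_\Gamma=\theta|_\Gamma$. On the inner circle, $z\cdot n_\Gamma=1$, and we take $\theta_\Gamma=\frac12-t$, whereas $\theta|_\Gamma=\frac12-2t$. This gives a solution whose initial data are Lipschitz and satisfy the transmission condition $\theta|_\Gamma=\theta_\Gamma$. That condition fails for all small $t>0$. Hence Main Theorem \ref{M1} does not extend from $\Omega$ to $\overline\Omega$.
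\end{ex}

\end{document}
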